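\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Huf}{Huf}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}

\begin{document}
\title{Entropy-coded Lempel--Ziv parsing via shortest paths:\\ NP-hardness and an $O(\log\log n)$ approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study LZ77 compression in which the offsets and lengths of the phrases are written with Huffman or arithmetic codes fitted to the parsing. Ferragina, Nitto and Venturini gave an efficient bit-optimal parser for fixed codes, and left its extension to these statistical codes as their main open question. We show that no such extension exists unless $\mathrm{P}=\mathrm{NP}$: over integer alphabets, finding a shortest encoding is NP-hard for both codes. We then give a randomized polynomial-time parser whose output, on every string of length $n$, is within a factor $O(\log\log n)$ of the shortest. Greedy parsing can lose a factor $\Theta(\log n)$. Our parser computes one shortest path under a linear cost. The coefficients for the offsets come from two covering problems. Those for the lengths are convolution powers of a distribution of rounded distances between nearby positions.
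\end{abstract}

\section{Introduction}

Let $x=x_1\cdots x_n$ be a string over the alphabet $\{1,\ldots,n\}$. For $0\le a<b\le n$, write $(a,b]$ for the positions $a+1,\ldots,b$. An offset $d\geq1$ is \emph{valid} on $(a,b]$ if $d\le a$ and $x_i=x_{i-d}$ for all $i\in(a,b]$. An LZ77 \emph{parsing} $P$ of $x$ \cite{LZ} cuts $(0,n]$ into intervals, called phrases, and represents each of them by a pair. The pair is either a \emph{copy} $(d,\ell)$, where $\ell\ge1$ is the length of the phrase and $d$ is valid on it, or a \emph{literal} $(0,c)$, where the phrase is the single symbol $c$.

The first components of the pairs form a sequence $\mathbf u(P)$, and the second components a sequence $\mathbf v(P)$. These two streams are encoded separately, in one of three modes.
\begin{enumerate}
\item[I.] Fixed codes: each stream uses a prefix code chosen before $x$ is seen.
\item[II.] Huffman codes: let $\Huf(\mathbf y)$ be the least total length of a sequence $\mathbf y$ under a binary prefix code with nonempty codewords. The cost is
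\[
C_H(P)=\Huf(\mathbf u(P))+\Huf(\mathbf v(P)).
\]
\item[III.] Arithmetic codes: if $\mathbf y$ has $z$ entries, of which $z_a$ equal $a$, let $\Ent(\mathbf y)=\sum_a z_a\log(z/z_a)$. The cost is
\[
C_A(P)=\Ent(\mathbf u(P))+\Ent(\mathbf v(P)).
\]
\end{enumerate}
Logarithms are binary, and $n\ge16$. We count the bits of the streams; code tables are discussed in Remark \ref{rem:table}.

In mode I every phrase has a known price, so an optimal parsing is a shortest path. In modes II and III the price of a phrase depends on the whole parsing. We prove that minimizing $C_H$ or $C_A$ is NP-hard (Theorem \ref{thm:hard}), and that both can be approximated within a factor $O(\log\log n)$ (Theorem \ref{thm:main}).

\subsection{Related prior work}

The shortest-path formulation of parsing goes back to Schuegraf and Heaps \cite{SH}. Ferragina, Nitto and Venturini \cite{FNV} made it efficient for fixed codes in which larger integers get longer codewords. For Elias codes their parser takes $O(n\log n)$ time. In their conclusions they name, as the main open question, the extension to Huffman or arithmetic coders applied on the whole range $\{1,\ldots,n\}$. This is the problem treated here. Later work on bit-optimal parsing, such as that of Kosolobov \cite{Kos} and of K\"oppl, Navarro and Prezza \cite{KNP}, also concerns fixed codes.

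Practical encoders estimate the prices. Zopfli \cite{Zop} alternates between parsing and refitting its codes, and Wu \cite{Wu} describes a recent parser that uses estimated prices. We know of no approximation guarantee for these methods. The best earlier guarantee we know of is the trivial one: the greedy parsing has the fewest phrases, and each costs $O(\log n)$ bits, so it is within a factor $O(\log n)$ of the optimum.

Jalali, Montanari and Weissman \cite{JMW} replace an empirical entropy by a linear function of the counts, so that dynamic programming applies. They do so for lossy coding, and show that nothing is lost if the coefficients are computed from the optimal counts. We use this reduction in Section \ref{sec:lin}. Our task is then to find good coefficients in polynomial time.

If the phrase boundaries are given, choosing the offsets is the minimum entropy set cover problem of Halperin and Karp \cite{HK}. Our hardness proof embeds instances of that problem in a string, and Lemma \ref{lem:greedy} adapts the analysis of its greedy algorithm by Cardinal, Fiorini and Joret \cite{CFJ}. We also use randomized rounding \cite{RT}. The main new difficulty is the choice of the boundaries, since moving one boundary changes two lengths.

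\subsection{Organization of this paper}

Section \ref{sec:prop} collects properties of the two costs. Section \ref{sec:exact} proves that minimizing them is NP-hard. Section \ref{sec:lin} describes the shortest-path parser for given coefficients, and Section \ref{sec:coef} computes the coefficients. Section \ref{sec:concl} lists what remains open. The approximation guarantee is proved in Appendix A.

\section{Cost of a parsing and its properties}\label{sec:prop}

\subsection{Variational form}

A \emph{subprobability} is a nonnegative function with sum at most one. By Gibbs' inequality,
\begin{equation}\label{eq:var}
\Ent(\mathbf y)=\min_p\sum_i\log\frac1{p(y_i)},
\end{equation}
where $p$ ranges over subprobabilities. Thus $\Ent$, like $\Huf$, is a minimum of linear functions of the counts.

\begin{lemma}\label{lem:basic}
We have $\Ent\le\Huf$. For $F\in\{\Ent,\Huf\}$, the concatenation of two sequences satisfies $F(\mathbf y\mathbf y')\ge F(\mathbf y)+F(\mathbf y')$. Moreover, $F$ does not increase when entries are deleted, or when one function is applied to all entries.
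\end{lemma}
\begin{IEEEproof}
The first claim follows from Kraft's inequality and \eqref{eq:var}. A code for $\mathbf y\mathbf y'$ is a code for each part, which gives the claims on concatenation and deletion. When a function is applied, give each image the shortest codeword of its preimages, or the sum of their probabilities.
\end{IEEEproof}

\subsection{Sources and lengths}

The \emph{source} of a copy is its offset. The source of a literal is its symbol, regarded as an object distinct from all offsets. A symbol $c$ is valid on the one-position intervals that hold $c$. Let $\Sc$ be the set of sources, so $|\Sc|\le2n$. A source that is valid on an interval is valid on its nonempty subintervals.

For a parsing with $z$ phrases, sources $\mathbf s$ and lengths $\boldsymbol\ell$, define
\[
C(P)=z+\Ent(\mathbf s)+\Ent(\boldsymbol\ell),\qquad C^*=\min_PC(P).
\]
Arithmetic coding can spend less than one bit on a phrase. The next lemma shows that charging for the number of phrases costs only a constant factor.

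\begin{lemma}\label{lem:norm}
$C^*=O(1+\min_PC_A(P))$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be a parsing with $z$ phrases, and let $\mathbf y$ be its sequence of pairs. Using a product distribution in \eqref{eq:var} gives $\Ent(\mathbf y)\le C_A(P)$. The source and the length are functions of the pair, so
\begin{equation}\label{eq:pairs}
C(P)\le z+2\Ent(\mathbf y).
\end{equation}
If no pair occurs more than $z/2$ times, then $z\le\Ent(\mathbf y)$, and we are done.

Otherwise let $y^*$ be the majority pair, and let $z'<z/2$ count the other phrases. The first phrase is a literal. So if $z'=0$, then $x$ is constant and has a parsing with two phrases. If $z'\geq1$, then
\[
\Ent(\mathbf y)\ge z'\log(z/z')\ge z'.
\]
Consider the maximal runs of $y^*$. There are $\rho\le2z'$ of them, with $k_1,\ldots,k_\rho$ phrases. If $y^*=(d,\ell)$ is a copy, replace a run of $k$ phrases by $(d,k\ell)$. If $y^*$ is a literal, replace the run by $y^*$, followed by $(1,k-1)$ when $k>1$.

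The new parsing has at most $5z'$ phrases. Code its pairs with the equal mixture of the empirical distribution of $\mathbf y$ and the subprobability that gives mass $1/(k(k+1))$ to the copy replacing a run of $k$. The total length is at most $\Ent(\mathbf y)+O(z')+2\sum_j\log k_j$. By concavity,
\[
\sum_j\log k_j\le\rho\log\frac{ez}{\rho}\le2z'\log\frac{ez}{2z'}=O(\Ent(\mathbf y)).
\]
Now apply \eqref{eq:pairs} to the new parsing.
\end{IEEEproof}

\section{Exact minimization}\label{sec:exact}

\begin{theorem}\label{thm:hard}
Finding a parsing that minimizes $C_H$ is NP-hard, and so is finding one that minimizes $C_A$.
\end{theorem}
\begin{IEEEproof}
We treat both costs together. Exact cover by triples is NP-complete \cite{GJ}. It remains so when any two triples share at most one element. To see this, replace each triple $\{a_1,a_2,a_3\}$ by the five triples
\[
\{a_i,b_i,c_i\}\ \ (i=1,2,3),\qquad\{b_1,b_2,b_3\},\qquad\{c_1,c_2,c_3\},
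\]
where the $b_i$ and $c_i$ are new elements. An exact cover uses either the first three or the last two.

Take such an instance, with elements $1,\ldots,3k$ and triples $T_1,\ldots,T_t$. We may assume that $t$ is large and that every element lies in a triple. Put $\gamma_j=j+2tj^2$ for $0\le j\le t$, a variant of the Sidon set of \cite{ET}. The differences $\gamma_j-\gamma_i$ with $j>i$ are distinct: the residue modulo $2t$ determines $j-i$, and the quotient then determines $j+i$.

The string consists of $6k(\gamma_t+1)$ slots of $w=t^2$ symbols each, so $n=O(t^6)$. Element $e$ has a word of length $w$. We write this word in slot number
\[
2\bigl(e+3k(\gamma_t-\gamma_j)\bigr),
\]
called slot $(e,j)$, for $j=0$ and for every $j$ with $e\in T_j$. Every other slot gets a word of its own. No symbol occurs twice in a word or in two different words. At least one word is repeated, so the number $Z$ of symbols is at most $n-w$, and we take them all larger than $w$.

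Exactly $3t$ slots repeat an earlier word. In every parsing, the $Z$ symbols of the other slots are literals. All odd slots are of the latter kind, so every copy lies within one repeated slot. The offsets available in slot $(e,i)$ are the numbers $6kw(\gamma_j-\gamma_i)$ with $j>i$ and $e\in T_j$. If $i\ge1$, such an offset is available in no other slot, because $|T_i\cap T_j|\le1$. The offset $D_j=6kw\gamma_j$ is available exactly in the three slots $(e,0)$ with $e\in T_j$.

Call a parsing \emph{plain} if every repeated slot is a single copy. All plain parsings have the same second stream. The first stream consists of $Z$ zeros, $3t-3k$ values that occur once, and $m_j\le3$ occurrences of each $D_j$, where $\sum_jm_j=3k$. Let $\theta$ be the cost of these counts when $k$ of the $m_j$ equal $3$ and the rest vanish. Some plain parsing has these counts if and only if an exact cover exists.

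Every other plain parsing has more than $k$ positive $m_j$, and costs more than $\theta$. For $C_A$ this holds because $\sum_jm_j\log m_j<3k\log3$. For $C_H$, take an optimal code and move the $3k$ entries onto the $k$ offsets $D_j$ with the shortest codewords, three on each. The length does not increase. Now one codeword is unused and at least two are used, so the code can be strictly improved.

Next, suppose that a parsing has a copy in every repeated slot. Keep one copy in each such slot, delete the other phrases of the slot, and map all lengths to $w$. This map does not affect the symbols, which exceed $w$. We obtain the streams of a plain parsing, and by Lemma \ref{lem:basic} the cost has not increased.

Finally, suppose that some repeated slot consists of literals. Let $\beta$ be the cost of the $Z$ forced literals alone. By Lemma \ref{lem:basic}, the parsing costs at least $\beta+w\log w$. On the other hand, $\theta\le\beta+O(t\log n)$. For $C_A$, adding $3t$ entries to a stream raises the cost of the old entries by at most $3t\log e$, and each new entry costs at most $\log n$. For $C_H$, the zeros keep a one-bit codeword, and the value $w$ gets a codeword by splitting the shortest one among the $Z$ symbols. Since $w=t^2$, the parsing costs more than $\theta$.

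Hence the minimum cost is at most $\theta$ if and only if an exact cover exists. The comparison takes polynomial time, since $C_H$ is an integer and $2^{C_A}$ is a rational number with polynomially many digits.
\end{IEEEproof}

\begin{remark}
A plain parsing uses literals only at first occurrences, and has no short copies. So the theorem also holds for formats that impose these restrictions. Since $C_H$ is a polynomially bounded integer, it has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{remark}

\section{Linearized cost and the shortest-path parser}\label{sec:lin}

Let $p$ and $q$ be positive rational subprobabilities on $\Sc$ and $\{1,\ldots,n\}$. Give a phrase with source $s$ and length $\ell$ the weight
\[
\Bigl\lceil\log\frac1{p(s)}\Bigr\rceil+\Bigl\lceil\log\frac1{q(\ell)}\Bigr\rceil+2,
\]
and let $\Lambda_{p,q}(P)$ be the total weight of the phrases of $P$.

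\begin{lemma}\label{lem:path}
Every parsing satisfies $C_H(P)\le\Lambda_{p,q}(P)$. A minimizer of $\Lambda_{p,q}$ can be found in polynomial time.
\end{lemma}
\begin{IEEEproof}
Kraft's inequality gives prefix codes for the sources and the lengths, with the rounded codeword lengths above. In the first stream, write a flag bit that distinguishes literals from copies, followed for a copy by the codeword of its offset. In the second stream, write a flag bit followed by the codeword of the symbol or of the length. An integer that is both a symbol and a length gets the shorter of its two words. This proves the inequality.

Parsings are the paths from $0$ to $n$ in the acyclic graph with one edge from $a$ to $b$ for each source valid on $(a,b]$. This graph has $O(n^3)$ edges.
\end{IEEEproof}

By \eqref{eq:var}, the empirical distributions of an optimal parsing would be good coefficients, as in \cite{JMW}. They are unknown, and the greedy parsing can be far from optimal, as the next example shows.

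\begin{remark}\label{rem:greedy}
Let $k$ be even. Concatenate $k^3$ cells of length $3k$, indexed by $(u,v,j)\in\{1,\ldots,k\}^3$ in lexicographic order. Each cell is blank except for a marker at its position $k+1+(-1)^jj$. The marker is the symbol $(u,j)$ for even $j$, and $(v,j)$ for odd $j$.

If $u,v\ge2$, the cell is a copy of the cell $k$ or $k^2$ places earlier, and can be coded with $O(1)$ bits. The other $O(k^2)$ cells need $O(\log n)$ bits each. So $\min_PC_H(P)=O(k^3)$.

No pair of consecutive markers occurs twice, so no phrase contains two markers. All but $O(k^2)$ markers have occurred before with the same runs of blanks on both sides. Hence, for all but $O(k^2)$ markers, a greedy phrase starts at the marker and stops just before the next. Each such distance is shared by at most $2k^2$ markers. The greedy parsing therefore costs $\Omega(k^3\log n)$, whichever offsets it uses.
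\end{remark}

\section{Computing the coefficients}\label{sec:coef}

Put $R=\lceil\log n\rceil$ and $L=\log\log n$. We first find a parsing with cheap sources, ignoring its lengths. We then give large probability to offsets that cross its boundaries, so that the boundaries can be moved. Last, we give large probability to the lengths that arise from moving them.

\subsection{Anchors}

\begin{lemma}\label{lem:anchor}
In expected polynomial time one can find a parsing with boundaries $0=a_0<\cdots<a_m=n$ and sources $\sigma_1,\ldots,\sigma_m$, and a subprobability $p_1$ on $\Sc$, such that
\[
m\le8C^*,\qquad\sum_{i=1}^m\log\frac1{p_1(\sigma_i)}=O(LC^*).
\]
\end{lemma}
\begin{IEEEproof}
The maximal intervals on which a source $s$ is valid are disjoint. Let $I$ range over them, and let $j\in\{1,\ldots,R+1\}$. Solve the linear program
\begin{align*}
\min\quad&\sum_{s,j,I}jX_{s,j,I}\\
\text{s.t.}\quad&\sum_{s,j}\ \sum_{I\ni i}X_{s,j,I}\ge1\quad(1\le i\le n),\\
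&0\le X_{s,j,I}\le Y_{s,j},\qquad Y_{s,j}\geq 0,\qquad\sum_{s,j}2^{-j}Y_{s,j}\le1.
\end{align*}
Its value $V$ is at most $C^*$. Indeed, suppose that a parsing with $z$ phrases uses $s$ exactly $z_s>0$ times. For $j=\lfloor\log(z/z_s)\rfloor+1$, set $Y_{s,j}=1$, and set $X_{s,j,I}=1$ whenever $I$ contains one of these phrases. This solution is feasible and has value at most $z+\Ent(\mathbf s)$.

Let $K=\lceil8\ln(4n)\rceil$. Keep each pair $(s,j)$ independently with probability $\rho_{s,j}=\min\{1,KY_{s,j}\}$. Put $X'_{s,j,I}=X_{s,j,I}/\rho_{s,j}$ for the kept pairs, and $X'_{s,j,I}=0$ otherwise.

The coverage of a position by $X'$ has mean at least $1$. It is a sum of independent terms, each of which is constant or lies in $[0,1/K]$. By the Chernoff bound, it is below $1/2$ with probability at most $e^{-K/8}\le1/(4n)$. Together with Markov's inequality, this shows that with probability at least $1/4$ the following all hold:
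\begin{itemize}
\item every position has coverage at least $1/2$;
\item $\sum jX'_{s,j,I}\le4V$;
\item the sum of $2^{-j}$ over the kept pairs is at most $4K$.
\end{itemize}
Repeat the sampling until they do.

Now $2X'$ is a fractional cover of the positions by intervals. Interval matrices are totally unimodular \cite{Sch}, so we can find an integral cover by kept triples $(s,j,I)$ with $\sum j\le8V$. Shrink its intervals to obtain a parsing. Since $j\ge1$, we have $m\le8V$. Let $p_1(s)$ be the sum of $2^{-j}/(4K)$ over the kept pairs $(s,j)$. Then
\[
\sum_i\log\frac1{p_1(\sigma_i)}\le8V+m\log(4K)=O(LC^*).
\]
\end{IEEEproof}

\subsection{Windows}

We call $a_0,\ldots,a_m$ the \emph{anchors}. A \emph{window} at $a_i$ is one of the integer intervals
\[
\{a_i\},\qquad[a_i-w,a_i],\qquad[a_i,a_i+w]\qquad(w=1,2,4,\ldots)
\]
that lie in $[0,n]$. Windows at different anchors count as different. In the three cases the \emph{width} $w(W)$ is $0$, $w$ and $w$, and the \emph{center} $c(W)$ is $a_i$, $a_i-\lfloor w/2\rfloor$ and $a_i+\lfloor w/2\rfloor$. Every integer within $w(W)/2$ of $c(W)$ lies in $W$.

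Let $\Qc$ be the set of ordered pairs of windows whose anchor indices differ by less than $R$. Its size is $M=O(mR^3)$. Since $k\log(m/k)\le m$,
\begin{equation}\label{eq:few}
k\log\frac{eM}k=O(Lm)\qquad\text{for }1\le k\le2m+2.
\end{equation}
The \emph{hull} of a pair $(W,W')$ is the interval $(\min W,\max W']$.

\subsection{Coefficients of the sources}

Say that an offset \emph{covers} a pair in $\Qc$ if the hull of the pair is nonempty and the offset is valid on it. Repeatedly choose an offset $d$ that covers the most pairs not yet covered, and let $p_2(d)$ be their number divided by $M$. Stop when no further pair can be covered, and set $p_2=0$ on the remaining sources.

\begin{lemma}\label{lem:greedy}
Let $Q_1,\ldots,Q_k\in\Qc$ be distinct, and let $d_i$ cover $Q_i$. Then there are offsets $d_i'$ covering $Q_i$ such that
\[
\sum_{i=1}^k\log\frac1{p_2(d_i')}\le\Ent(d_1,\ldots,d_k)+k\log\frac{eM}k.
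\]
\end{lemma}
\begin{IEEEproof}
Let $d_i'$ be the first chosen offset that covers $Q_i$. Fix $d$, and list the $k_d$ pairs with $d_i=d$ in the order in which they become covered. Just before the $h$th pair from the end is covered, $d$ covers at least $h$ uncovered pairs. So the offset chosen at that step has $p_2\ge h/M$. These $k_d$ pairs contribute at most $\log(M^{k_d}/k_d!)\le k_d\log(eM/k_d)$. Sum over $d$.
\end{IEEEproof}

We use the source coefficients
\begin{equation}\label{eq:p}
p(s)=\frac13\Bigl(p_1(s)+p_2(s)+\frac1{|\Sc|}\Bigr).
\end{equation}

\subsection{Coefficients of the lengths}

Let $g(W)$ be the largest power of two not exceeding $\max\{1,w(W)/(4R)\}$. Then
\begin{equation}\label{eq:grain}
g(W)-1\le\frac{w(W)}{4R},\qquad w(W)<8R\,g(W).
\end{equation}
For $(W,W')\in\Qc$, define the rounded distance
\[
r(W,W')=g(W)\Bigl\lfloor\frac{c(W)-c(W')}{g(W)}\Bigr\rfloor.
\]
Let $\nu$ be the distribution of $\pm r(W,W')$ for a uniform pair in $\Qc$ and an independent uniform sign. Writing $\nu^{*k}$ for its $k$-fold convolution, put
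\begin{equation}\label{eq:q}
q(\ell)=\frac1{2n}+\frac12\sum_{k=1}^{2R}2^{-k}\nu^{*k}(\ell),\qquad1\le\ell\le n.
\end{equation}
The distribution $\nu$ is rational and supported on $[-2n,2n]$, so $q$ can be computed exactly in polynomial time.

\begin{theorem}\label{thm:main}
Let $\hat P$ minimize $\Lambda_{p,q}$ for the coefficients \eqref{eq:p} and \eqref{eq:q}. Then $\hat P$ is computed in expected polynomial time, and it always satisfies
\[
C_A(\hat P)\le C_H(\hat P)\le O(\log\log n)\cdot\bigl(1+\min_PC_A(P)\bigr).
\]
In particular, $C_H(\hat P)\le O(\log\log n)\cdot\min_PC_H(P)$.
\end{theorem}

Appendix A contains the proof.

\begin{remark}\label{rem:table}
A code table takes $O(\log n)$ bits for each distinct value. In a stream of $z$ entries, every value but the most frequent contributes at least $\log z$ to $\Ent$. Let $z_0$ be the number of greedy phrases, so that $z\ge z_0$. The tables of $P$ then take $O(\log n+C_A(P)\log n/\log z_0)$ bits. Hence, for fixed $\epsilon>0$, the factor $O(\log\log n)$ also holds with tables included on all strings with $z_0\ge n^\epsilon$.
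\end{remark}

\section{Conclusions}\label{sec:concl}

Bit-optimal LZ77 parsing becomes NP-hard when fixed codes are replaced by Huffman or arithmetic codes on the whole range of offsets and lengths. This answers the question of \cite{FNV} in the negative, unless $\mathrm P=\mathrm{NP}$. Nevertheless, one shortest-path computation with suitable coefficients comes within a factor $O(\log\log n)$ of the optimum, where greedy parsing can lose $\Theta(\log n)$.

We have not determined the best polynomial-time approximation ratio. Theorem \ref{thm:hard} excludes neither a constant factor nor an approximation scheme that is polynomial for each fixed accuracy. Its proof uses an alphabet that grows with $n$, so exact minimization for binary strings also remains open.

\section*{APPENDIX A: Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:basic}, \ref{lem:norm} and \ref{lem:path}, it suffices to exhibit one parsing $P$ with $\Lambda_{p,q}(P)=O(LC^*)$.

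Fix a reference parsing with $C=C^*$. Let its boundaries be $0=b_0<\cdots<b_z=n$, its sources $\mathbf s$, and its lengths $\boldsymbol\ell$. Let $q^*$ be the empirical distribution of $\boldsymbol\ell$. The reference parsing is used only in the analysis. Recall that $m\le8C^*$. The argument has seven steps.

\begin{enumerate}
\item \emph{Selecting windows.} For every anchor that is a reference boundary, select the window $\{a_i\}$. For every reference phrase $(b_{j-1},b_j]$ with an anchor strictly between its two boundaries, let $a_i$ and $a_k$ be the first and last such anchors. Select the two windows
\[
[a_i-\alpha,a_i]\quad\text{and}\quad[a_k,a_k+\beta],
\]
where $\alpha$ and $\beta$ are the largest powers of two with $\alpha\le a_i-b_{j-1}$ and $\beta\le b_j-a_k$. We call this pair a \emph{bridge}.

List the selected windows from left to right as $W_0=\{0\},\ldots,W_N=\{n\}$. Then $\max W_h\le\min W_{h+1}$. Each anchor carries at most two of them, so $N\le2m$. Write $w_h$, $c_h$ and $g_h$ for $w(W_h)$, $c(W_h)$ and $g(W_h)$.

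Associate a reference boundary $\tau_h$ with $W_h$. It is the anchor itself for a window of width zero, and it is $b_{j-1}$ and $b_j$ for the two windows of a bridge. The sequence $\tau_h$ is nondecreasing from $0$ to $n$, and
\begin{equation}\label{eq:near}
|c_h-\tau_h|\le2w_h.
\end{equation}

\item \emph{Cost of the sources.} If $(W_h,W_{h+1})$ is not a bridge, then its anchors are consecutive, say $a_{i-1}$ and $a_i$, and its hull is $(a_{i-1},a_i]$. Use the source $\sigma_i$ on this hull. Each $i$ arises at most once, so by Lemma \ref{lem:anchor} these sources contribute $O(LC^*)$ to the sum of $\log(1/p)$.

The hull of a bridge lies inside its reference phrase. This phrase has length at least two, so it is a copy, and its offset is valid on the hull. At most $m/R$ bridges have anchor indices that differ by $R$ or more. For them use the reference offset, at cost at most $\log(6n)$ each, and $O(m)$ in total.

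The other bridges are distinct members of $\Qc$, and their reference offsets form a subsequence of $\mathbf s$. By Lemmas \ref{lem:basic} and \ref{lem:greedy} and by \eqref{eq:few}, they are covered by offsets of total cost $\Ent(\mathbf s)+O(Lm)$.

Consequently, \emph{any} points $y_h\in W_h$ define a parsing. Its phrases are the nonempty intervals $(y_h,y_{h+1}]$, each with the source just chosen for the hull that contains it. The sources cost $O(LC^*)$ in total. It remains to choose the points so that the lengths are cheap.

\item \emph{A forest on the windows.} Group the selected windows by the value of $\lfloor i/R\rfloor$, where $i$ is the index of the anchor. A group consists of at most $2R$ consecutive windows, and any two of them form a pair in $\Qc$.

Call $h$ \emph{narrower} than $h'$ if $(w_h,h)$ precedes $(w_{h'},h')$ lexicographically. The narrowest index of a group is its root. Every other index $h$ has as its parent $\pi(h)$ the narrower index of its group that is closest to $h$, with ties resolved to the left. This forest, a relative of the Cartesian tree \cite{Vui}, has two properties.

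(a) \emph{The descendants of an index, including itself, are consecutive.} Let $j$ lie strictly between $h$ and $\pi(h)$. By the choice of $\pi(h)$, both $h$ and $\pi(h)$ are narrower than $j$. So $\pi(j)$ lies in the closed interval between them. Following parents from $j$, we therefore reach $h$ or $\pi(h)$. Thus every index between $h$ and $\pi(h)$ is a descendant of $\pi(h)$. Applying this to all edges of a subtree gives (a).

(b) \emph{For each $j$, at most $2\log(2R)+2$ edges join an index $\le j$ to an index $>j$.} Suppose that $h<h'\le j$ and that both have parents larger than $j$. Then $h'$ lies strictly between $h$ and $\pi(h)$, so $h$ is narrower than $h'$. Hence
\[
h'-h\ge\pi(h')-h'\ge j+1-h',
\]
that is, $j+1-h\ge2(j+1-h')$. These distances lie between $1$ and $2R$, so there are at most $\log(2R)+1$ such children. The same bound holds for children to the right of $j$.

\item \emph{Choosing the points.} For a root put $y_h=c_h$. For every other index put
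\[
r_h=r(W_h,W_{\pi(h)}),\qquad y_h=y_{\pi(h)}+r_h.
\]
By \eqref{eq:grain}, $r_h$ differs from $c_h-c_{\pi(h)}$ by at most $w_h/(4R)$. The path from $h$ to its root has fewer than $2R$ edges, and all its windows have width at most $w_h$. Hence $|y_h-c_h|\le w_h/2$, and so $y_h\in W_h$.

\item \emph{Entropy of the rounded distances.} Let $\mathbf r$ be the sequence of all $r_h$. We show that $\Ent(\mathbf r)=O(LC^*)$.

Put $\Delta_h=\tau_h-\tau_{\pi(h)}$. By \eqref{eq:near} and \eqref{eq:grain},
\[
|c_h-c_{\pi(h)}-\Delta_h|\le4w_h<32R\,g_h.
\]
Thus $r_h=g_h(\lfloor\Delta_h/g_h\rfloor+e_h)$ for an integer $e_h$ with $|e_h|\le32R$. Also, $|\Delta_h|$ is the sum of the lengths of the reference phrases between $\tau_h$ and $\tau_{\pi(h)}$. So $r_h$ is determined by the list of these lengths, a sign, $g_h$ and $e_h$.

Give a list of $k\ge0$ lengths the probability $2^{-k-1}\prod q^*(\ell)$, the product being over its entries. Let the other three items be uniform over their $O(R^2)$ possible values. Using the induced distribution on the integers in \eqref{eq:var}, we get
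\[
\Ent(\mathbf r)\le O(LN)+\sum_h\ \sum_{\ell\text{ in the list of }h}\Bigl(1+\log\frac1{q^*(\ell)}\Bigr).
\]
Each reference phrase lies in $(\tau_j,\tau_{j+1}]$ for exactly one $j$. It contributes to the list of $h$ only if one of $h,\pi(h)$ is at most $j$ and the other exceeds $j$. By (b), it contributes to $O(L)$ lists. Hence
\[
\Ent(\mathbf r)\le O(L)\bigl(N+z+\Ent(\boldsymbol\ell)\bigr)=O(LC^*).
\]

\item \emph{Cost of the lengths.} The pairs $(W_h,W_{\pi(h)})$ are distinct members of $\Qc$. So a value $v$ that occurs $k_v$ times in $\mathbf r$ has $\nu(v)=\nu(-v)\ge k_v/(2M)$. With \eqref{eq:few} and Step 5, this gives
\begin{equation}\label{eq:nu}
\sum_h\log\frac1{\nu(r_h)}\le\Ent(\mathbf r)+O(Lm)=O(LC^*).
\end{equation}

Suppose that $j$ and $j+1$ are in the same group. Then $y_{j+1}-y_j$ is a signed sum of the $r_h$ over the edges $\{h,\pi(h)\}$ of the tree path from $j$ to $j+1$. The path has fewer than $2R$ edges. If $y_{j+1}>y_j$, then \eqref{eq:q} yields
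\[
\log\frac1{q(y_{j+1}-y_j)}\le1+\sum_{\{h,\pi(h)\}\text{ on the path}}\Bigl(1+\log\frac1{\nu(r_h)}\Bigr).
\]
The edge $\{h,\pi(h)\}$ is on this path only if exactly one of $j,j+1$ is a descendant of $h$. By (a), this happens for at most two values of $j$. Summing over $j$ and using \eqref{eq:nu}, we find that the lengths within groups cost $O(LC^*)$.

At most $m/R$ phrases pass from one group to the next. Each costs at most $\log(2n)$, so together they cost $O(m)$.

\item \emph{Total weight.} The parsing defined by the points $y_h$ has at most $N\le16C^*$ phrases. Rounding and the additive constant contribute at most $4$ to the weight of each. By Steps 2 and 6, its total weight is $O(LC^*)$, as required. \hfill$\blacksquare$
\end{enumerate}

\end{document}
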